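# A short proof of the birationality of the tangent map for minimal rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Mok proved that the tangent map of a family of minimal rational curves on a uniruled projective manifold is birational onto its image. We derive this theorem from the rank theorem and one intersection number on a ruled surface. Neither differential systems nor the Cho–Miyaoka–Shepherd-Barron characterization of projective space are needed.

## §1. Introduction

Let $X$ be a uniruled complex projective manifold of dimension $n$. An irreducible component $\mathcal K$ of the normalized space $\operatorname{RatCurves}^{\mathrm n}(X)$ of [Ko] carries a universal $\mathbb P^1$-bundle $\rho:\mathcal U\to\mathcal K$, with an evaluation morphism $\mu:\mathcal U\to X$. One calls $\mathcal K$ a *minimal component* when $\mu$ is dominant and its general fiber is projective. Sending a curve with a marked point to its tangent direction at that point defines the *tangent map*

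$$\tau:\mathcal U\dashrightarrow \mathbb PT(X).$$

The closure $\mathcal C$ of its image is the *total variety of minimal rational tangents*. Our purpose is to give a short proof of the main theorem of Hwang and Mok [HM].

**Theorem 1.** *The tangent map of every minimal component of a uniruled projective manifold is a birational map from $\mathcal U$ onto $\mathcal C$.*

The same argument gives their second theorem.

**Theorem 2.** *Two minimal components of a uniruled projective manifold are equal if they have the same total variety of minimal rational tangents.*

For general $x\in X$ the fiber $\mu^{-1}(x)$ is smooth, and by [Ke1, Theorem 3.4] the tangent map induces a finite morphism from it onto $\mathcal C_x=\mathcal C\cap\mathbb PT_x(X)$. This morphism is birational by Theorem 1. As in [HM], one obtains the following.

**Corollary 1.** *For general $x\in X$, the smooth variety $\mu^{-1}(x)$ is the normalization of $\mathcal C_x$.*

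The only earlier proof of Theorem 1 in full generality that we know is the one in [HM]. It studies a distribution on $\mathcal C$, expresses its Frobenius tensor through the second fundamental form of $\mathcal C_x$, and determines its Cauchy characteristic using the Gauss map. The leaves produce possibly singular subvarieties of $X$ on which the tangent map is dominant. The theorem of Cho, Miyaoka and Shepherd-Barron [CMS] for normal varieties is then applied to these. Kebekus and Kovács [KK] treated the problem under additional hypotheses on properness and on cuspidal curves.

Our proof has two steps. Suppose that two general members $C$ and $C'$ of $\mathcal K$ are tangent at $x$. Choose another point $z\in C$, and consider the cone swept out by the members of $\mathcal K$ through $z$. First, a rank computation shows that $C'$ lies on this cone (Proposition 1). Second, a degree computation shows that $C'$, being tangent to a ruling of the cone, must be that ruling (Proposition 2). The only facts quoted are the basic deformation theory of free curves and the splitting type of a general minimal rational curve.

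This two-step plan is due to Kebekus, who carried it out for lines on contact manifolds [Ke2, §4]. Both of his steps use the contact structure: the first because the cone is Legendrian, the second through sections of the contact line bundle. Our computation on a ruled surface goes back to Miyaoka (see [Ko, V.3.7.5]), and its comparison with a normal bundle to [CMS]. We follow the version in [Ke3, §3.1], where it serves to separate two sections when $-K_X$ has degree at least $n+1$ on all curves. What we add is that the positive part of $T(X)|_{C'}$ can replace the contact structure in the first step, and that the same numerical estimate forbids a tangency in the second. The plan then works on every $X$.

Section 2 contains the local part of the argument. Section 3 contains the global part and the proofs of Theorems 1 and 2.

## §2. Cones of standard rational curves

Let $w$ be the affine coordinate of $\mathbb P^1$. For a morphism $f:\mathbb P^1\to X$, put $f'(0)=df_0(\partial/\partial w)\in T_{f(0)}(X)$. We call $f$ *standard* if it is birational onto its image and

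$$f^*T(X)\cong \mathcal O(2)\oplus\mathcal O(1)^{p}\oplus\mathcal O^{\,n-1-p}$$

for some $p\ge 0$. This is an open condition on $f$. The subbundle $E_f=\mathcal O(2)\oplus\mathcal O(1)^p$ does not depend on the splitting. Let $P_f\subset T_{f(0)}(X)$ be its fiber at $0$. Two properties can be read off from the splitting.

**(a)** The nonzero map $df:T(\mathbb P^1)\to f^*T(X)$ is an isomorphism onto the summand $\mathcal O(2)$. So $f$ is an immersion, with normal bundle $N_f\cong\mathcal O(1)^p\oplus\mathcal O^{\,n-1-p}$.

**(b)** A section of $f^*T(X)$ whose value at one point lies in $E_f$ is a section of $E_f$. Indeed, $f^*T(X)/E_f$ is a trivial bundle.

We quote two textbook facts.

**(A)** ([Ko, II.1.7, II.2.15, II.3.4]) Let $f$ be birational onto its image, with $f^*T(X)$ globally generated. Then $\operatorname{Hom}(\mathbb P^1,X)$ is smooth at $f$, with tangent space $H^0(\mathbb P^1,f^*T(X))$, and the differential of evaluation at $w$ is $s\mapsto s(w)$. The space of such maps is a principal $\operatorname{Aut}(\mathbb P^1)$-bundle over an open subset of $\operatorname{RatCurves}^{\mathrm n}(X)$, and the universal family there is the associated $\mathbb P^1$-bundle. In particular, the image of $f$ belongs to exactly one component.

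**(B)** ([Ko, IV.2.9]) The normalization map of a general member of a minimal component is standard. This is the usual consequence of bend-and-break.

Fix a minimal component $\mathcal K$. Let $M$ be the space of standard maps whose images are members of $\mathcal K$. By (A) and (B) it is a nonempty smooth irreducible variety, and $p$ is constant on it. Write $[f,w]\in\mathcal U$ for the point determined by $f\in M$ and $w\in\mathbb P^1$. The points $[f,0]$ form a dense Zariski open subset of $\mathcal U$, on which $\tau$ is the morphism $[f,0]\mapsto\mathbb Cf'(0)$.

Let $\hat{\mathcal C}\subset T(X)\setminus(\text{zero section})$ be the preimage of $\mathcal C$. Since $M$ is stable under the rescalings $w\mapsto cw$, the morphism

$$\hat\tau:M\to\hat{\mathcal C},\qquad f\mapsto f'(0),$$

is dominant. The next two lemmas are well known (compare [Ar, §§2–3] and the proof of [HM, Proposition 8]), and we include their proofs. The first says that $P_f$ can be recovered from $\mathcal C$ and $f'(0)$.

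**Lemma 1.** *Let $f\in M$ and $x=f(0)$, and suppose that $v=f'(0)$ is a smooth point of $\hat{\mathcal C}$. Then $\hat\tau$ is a submersion at $f$, and*

$$P_f=T_v(\hat{\mathcal C})\cap T_x(X),$$

*where $T_x(X)$ is regarded as the vertical subspace of $T_v(T(X))$.*

*Proof.* Take any $f\in M$. In local coordinates near $f(0)$, the differential of $\hat\tau$ sends a section $s$ of $f^*T(X)$ to $(s(0),s'(0))$. The values $s(0)$ fill $T_{f(0)}(X)$. The sections with $s(0)=0$ are sections of $E_f$ by (b). Their derivatives $s'(0)$ fill $P_f$, because every summand of $E_f$ has positive degree. Hence the image of $d\hat\tau_f$ has dimension $n+p+1$ and meets the vertical subspace exactly in $P_f$.

As $\hat\tau$ is dominant of constant rank, $\dim\hat{\mathcal C}=n+p+1$. So if $v=f'(0)$ is a smooth point, the image of $d\hat\tau_f$ is all of $T_v(\hat{\mathcal C})$. ∎

For $z\in X$, put $\mathcal K_z=\mu^{-1}(z)$. Let $\rho_z:\mathcal U_z\to\mathcal K_z$ be the pull-back of the universal $\mathbb P^1$-bundle by $\rho|_{\mathcal K_z}$, and let $\mu_z:\mathcal U_z\to X$ be its evaluation morphism. A point of $\mathcal U_z$ is thus a member of $\mathcal K$ with two marked points, the first of which maps to $z$, and $\mu_z$ evaluates at the second. The locus where the two points coincide is a section of $\rho_z$, which $\mu_z$ contracts to $z$. The image of $\mu_z$ is the *cone with vertex $z$*.

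**Lemma 2.** *Let $f\in M$, $x=f(0)$ and $z=f(\infty)$, and let $q=([f,\infty],[f,0])\in\mathcal U_z$. Then $\mu_z$ maps an open neighborhood $Q$ of $q$ biholomorphically onto a locally closed complex submanifold $Y\subset X$ through $x$. Moreover, there is a holomorphic family $\{f_y\in M:\ y\in Y\}$ with*

$$f_x=f,\qquad f_y(0)=y,\qquad P_{f_y}=T_y(Y).$$

*Proof.* By (A), evaluation at $\infty$ is a submersion on $M$. So $M_z=\{g\in M: g(\infty)=z\}$ is smooth, and its tangent space at $g$ consists of the sections of $g^*T(X)$ vanishing at $\infty$. The map $g\mapsto([g,\infty],[g,0])$ makes $M_z$ a principal $\mathbb C^*$-bundle over an open subset of $\mathcal U_z$, where $\mathbb C^*$ acts by rescaling $w$. On this open subset, $\mu_z$ is induced by $g\mapsto g(0)$.

By the splitting type, the values at $0$ of the sections vanishing at $\infty$ fill exactly $P_g$. The sections vanishing at both $0$ and $\infty$ form a line. This line is spanned by $dg(w\,\partial/\partial w)$, which is tangent to the $\mathbb C^*$-orbit. Thus $\mu_z$ is an immersion at the class of $g$, and its differential there has image $P_g$. Take $Q$ small and $Y=\mu_z(Q)$. A section of the $\mathbb C^*$-bundle over $Q\cong Y$ passing through $f$ gives the family $f_y$. ∎

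Conversely, any family of standard curves with the properties in Lemma 2 has to stay in $Y$.

**Proposition 1.** *Let $Y\subset X$ be a locally closed complex submanifold. Let $\{g_y:\ y\in Y\}$ be a holomorphic family of standard maps with $g_y(0)=y$ and $P_{g_y}=T_y(Y)$. Then for each $x\in Y$, the map $g_x$ sends a neighborhood of $0$ into $Y$.*

*Proof.* Define $\Phi:Y\times\mathbb P^1\to X$ by $\Phi(y,w)=g_y(w)$. Differentiating $\Phi$ in a direction $\xi\in T_y(Y)$ gives a section $s$ of $g_y^*T(X)$ with $s(0)=\xi\in P_{g_y}$. By (b), $s$ is a section of $E_{g_y}$. By (a), the derivative of $\Phi$ along $\mathbb P^1$ also lies in $E_{g_y}$. Since $E_{g_y}$ has rank $\dim Y$, the rank of $\Phi$ is everywhere at most $\dim Y$.

As $\Phi(y,0)=y$, the rank equals $\dim Y$ near $(x,0)$. By the rank theorem, $\Phi$ maps a neighborhood of $(x,0)$ onto a submanifold $Y'$ of dimension $\dim Y$. This $Y'$ contains a neighborhood of $x$ in $Y$, so $Y$ and $Y'$ have the same germ at $x$. Therefore $g_x(w)=\Phi(x,w)\in Y$ for small $w$. ∎

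## §3. Tangent curves on a cone and birationality

Fix an ample divisor $H$ on $X$. For $f:\mathbb P^1\to X$, write $\deg f$ for the degree of $f^*H$. It is constant on $M$, and we denote its value there by $\deg\mathcal K$.

**Proposition 2.** *In the situation of Lemma 2, assume that $\mathcal K_z$ is projective. Let $g:\mathbb P^1\to X$ be a standard map with $\deg g\ge\deg f$ and $g'(0)=f'(0)$, which sends a neighborhood of $0$ into $Y$. Then $g=f\circ\gamma$ for an automorphism $\gamma$ of $\mathbb P^1$ fixing $0$.*

*Proof.* We first lift $g$ to $\mathcal U_z$. The algebraic set

$$Z=\{(a,w)\in\mathcal U_z\times\mathbb P^1:\ \mu_z(a)=g(w)\}$$

is compact, because $\mathcal K_z$ is. Near $(q,0)$ it is the graph of $(\mu_z|_Q)^{-1}\circ g$. Hence it has a unique irreducible component through $(q,0)$, and this component is a curve, smooth at that point. Let $B$ be its normalization and $b\in B$ the point over $(q,0)$. The two projections give morphisms $\beta:B\to\mathcal U_z$ and $h:B\to\mathbb P^1$ with

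$$\mu_z\circ\beta=g\circ h,\qquad \beta(b)=q,\qquad h(b)=0.$$

The map $h$ is locally biholomorphic at $b$. Let $d\ge1$ be its degree, and let $L$ be the pull-back by $\beta$ of the relative tangent bundle of $\rho_z$. We claim that

$$\deg L\ge d. \tag{1}$$

Let $S\to B$ be the ruled surface obtained by pulling back $\rho_z$ by $\rho_z\circ\beta$. Denote by $F$ a fiber and by $\phi:S\to X$ the evaluation morphism. The surface has a section $\Sigma_0$ which $\phi$ contracts to $z$. It has a second section $\Sigma$, defined by $\beta$, on which $\phi$ equals $g\circ h$. The normal bundle of $\Sigma$ is $L$.

The difference $\Sigma-\Sigma_0$ has degree zero on the fibers, so it is numerically equivalent to $kF$ for some integer $k$. Intersecting with $\phi^*H$ gives $d\deg g=k\deg f$, whence $k\ge d$. The two sections are distinct, since only one of them is contracted. Therefore

$$\deg L=\Sigma^2=\Sigma\cdot\Sigma_0+k\ge d,$$

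which proves (1).

Now consider the homomorphism of vector bundles on $B$

$$\theta:\ L\xrightarrow{\ d\mu_z\ }h^*g^*T(X)\longrightarrow h^*N_g .$$

It vanishes at $b$, because $d\mu_z(L_b)=\mathbb Cf'(0)=\mathbb Cg'(0)$. By (a), $h^*N_g$ is a direct sum of line bundles of degree $d$ or $0$. By (1), the components of $\theta$ are thus sections of line bundles of degree at most $0$. Each of them has a zero, so $\theta$ vanishes identically.

For $c\in B$ near $b$, it follows that $d\mu_z$ maps both lines $L_c$ and $d\beta(T_c(B))$ into the tangent line of $g$ at $h(c)$. Since $d\mu_z$ is injective on $Q$, these two lines coincide. Hence $\rho_z\circ\beta$ is constant near $b$, and so it is constant on $B$.

Thus $\beta$ maps $B$ into the fiber of $\rho_z$ through $q$. Identify this fiber with $\mathbb P^1$ so that $q$ becomes $0$ and $\mu_z$ becomes $f$. Then $g\circ h=f\circ\beta$. So $f$ and $g$ are normalizations of the same curve, and $g=f\circ\gamma$ for some $\gamma\in\operatorname{Aut}(\mathbb P^1)$. As $f$ is generically injective, $\gamma\circ h=\beta$. Evaluating at $b$ gives $\gamma(0)=0$. ∎

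Let $X^o\subset X$ be a dense Zariski open subset over which the fibers of $\mu$ are projective. Let $\mathcal U^o\subset\mathcal U$ consist of the points $[f,0]$, $f\in M$, such that $f(0)\in X^o$ and $f'(0)$ is a smooth point of $\hat{\mathcal C}$. This is a dense Zariski open subset of $\mathcal U$. For a second minimal component $\mathcal K_1$, we mark the corresponding objects with the subscript $1$.

**Proposition 3.** *Let $\mathcal K$ and $\mathcal K_1$ be minimal components, possibly equal, with $\mathcal C=\mathcal C_1$. If $u\in\mathcal U^o$ and $u_1\in\mathcal U_1^o$ satisfy $\tau(u)=\tau_1(u_1)$, then $\mathcal K=\mathcal K_1$ and $u=u_1$.*

*Proof.* By symmetry we may assume $\deg\mathcal K\le\deg\mathcal K_1$. Write $u=[f,0]$ and $u_1=[g,0]$ with $f\in M$ and $g\in M_1$, and put $x=f(0)$. The set $f^{-1}(X^o)$ is a nonempty Zariski open subset of $\mathbb P^1$. After composing $f$ and $g$ with automorphisms fixing $0$, we may therefore assume that $z=f(\infty)\in X^o$ and $g'(0)=f'(0)$.

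Take $Q$, $Y$ and $\{f_y\}$ from Lemma 2. Shrink $Q$ and $Y$ so that all the vectors $f_y'(0)$ are smooth points of $\hat{\mathcal C}$. By Lemma 1, $\hat\tau_1:M_1\to\hat{\mathcal C}$ is a submersion at $g$, so it has a local holomorphic section through $g$. Apply this section to the vectors $f'_y(0)$. After shrinking once more, we obtain a holomorphic family $\{g_y\in M_1:\ y\in Y\}$ with

$$g_x=g,\qquad g_y(0)=y,\qquad g_y'(0)=f_y'(0).$$

The formula in Lemma 1, applied to both $f_y$ and $g_y$, gives

$$P_{g_y}=P_{f_y}=T_y(Y).$$

By Proposition 1, $g$ sends a neighborhood of $0$ into $Y$. By Proposition 2, $g=f\circ\gamma$ with $\gamma(0)=0$. In view of (A), this means that $\mathcal K=\mathcal K_1$ and $u=u_1$. ∎

*Proof of Theorems 1 and 2.* Proposition 3 with $\mathcal K_1=\mathcal K$ shows that $\tau:\mathcal U^o\to\mathcal C$ is injective. An injective dominant morphism of irreducible complex varieties is birational. This proves Theorem 1.

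If two minimal components $\mathcal K$ and $\mathcal K_1$ have $\mathcal C=\mathcal C_1$, then $\tau(\mathcal U^o)$ and $\tau_1(\mathcal U_1^o)$ are dense constructible subsets of the same irreducible variety. They have a common point, so $\mathcal K=\mathcal K_1$ by Proposition 3. This proves Theorem 2. ∎
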